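\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathds{1}}
\newcommand{\cW}{c^{\mathrm W}}
\newcommand{\cTF}{c^{\mathrm{TF}}}
\newcommand{\cD}{c^{\mathrm D}}
\newcommand{\coul}{|\cdot|^{-1}}
\title{A Short Proof of the Ionization Bound in Molecular Thomas--Fermi--Dirac--von Weizs\"acker Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of S.~Wu's theorem that the excess charge of a Thomas--Fermi--Dirac--von Weizs\"acker molecule is bounded in terms of the number $K$ of its nuclei. For a minimizer of mass $N$ and total nuclear charge $Z$, the proof yields $N\leq Z+CK$, where $C$ depends only on the three coefficients of the functional. It needs no comparison with Thomas--Fermi theory and no iteration over length scales. The Euler--Lagrange equation and the maximum principle bound the screened potential at one fixed scale, and an average over slabs bounds the mass beyond that scale.
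\end{abstract}
\medskip
\noindent\textbf{Mathematics Subject Classification (2020).} 81V55, 35Q40, 35B50.

\smallskip
\noindent\textbf{Keywords.} Ionization conjecture, Thomas--Fermi--Dirac--von Weizs\"acker theory, excess charge, maximum principle.

\section{Introduction and Main Result}

According to the ionization conjecture, a nucleus of charge $Z$ binds at most $Z+C$ electrons, however large $Z$ is. In its molecular form, the conjecture says that the excess of the electron number $N$ over the total nuclear charge $Z$ is controlled by the number $K$ of nuclei alone.

For the many-body Schr\"odinger operator, Lieb \cite{Lieb} obtained $N<2Z+K$, and Lieb, Sigal, Simon and Thirring \cite{LSST} showed that large fermionic atoms are asymptotically neutral. A recent preprint of OpenAI \cite{OpenAI} gives $N\leq Z+CK$ for strictly bound molecules whose nuclear charges are at least one.

Uniform bounds were found earlier for approximate models. Thomas--Fermi (TF) theory has no negative ions \cite{LiebSimon}. They appear once von Weizs\"acker's gradient term is added \cite{BBL}, and in that model Benguria and Lieb \cite{BenguriaLieb} proved $N\leq Z+CK$; see also \cite{SolovejTFW,BS1,BS2}. Solovej \cite{SolovejHF} settled the conjecture for Hartree--Fock atoms by comparing them with TF atoms on a growing sequence of length scales.

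We are concerned with the Thomas--Fermi--Dirac--von Weizs\"acker (TFDW) model, which contains both the gradient term and Dirac's exchange term. Fix $\cW,\cTF,\cD>0$. Given charges $Z_1,\ldots,Z_K>0$ and positions $R_1,\ldots,R_K\in\R^3$, not necessarily distinct, put
\[
V(x):=\sum_{j=1}^K\frac{Z_j}{|x-R_j|},\qquad Z:=\sum_{j=1}^KZ_j .
\]
The energy of a density $\rho$ is
\begin{equation}\label{eq:functional}
\begin{aligned}
\mathcal E_V(\rho):={}&\cW\int|\nabla\sqrt\rho|^2+\cTF\int\rho^{5/3}-\cD\int\rho^{4/3}\\
&-\int V\rho+\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy,
\end{aligned}
\end{equation}
where unmarked integrals extend over $\R^3$. For real $N>0$, the ground-state energy is
\begin{equation}\label{eq:inf}
I_V(N):=\inf\Big\{\mathcal E_V(\rho):\ \rho\geq0,\ \sqrt\rho\in H^1(\R^3),\ \int\rho=N\Big\}.
\end{equation}

Minimizers exist for $N\leq Z$ by work of Lions \cite{Lions}, and for $N$ slightly above $Z$ by work of Le Bris \cite{LeBris}. Nonexistence for large $N$ is due to Lu and Otto \cite{LuOtto} when $V=0$, and to Nam and Van Den Bosch \cite{NVdB} when $Z$ is small.

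Frank, Nam and Van Den Bosch \cite{FNV} proved $N\leq Z+C$ for TFDW atoms and raised the molecular problem. S.~Wu \cite[Theorem~1.1]{Wu} solved it by proving $N\leq Z+C(K)$ for all charges and positions. Both papers follow Solovej's multiscale comparison with TF theory. We prove Wu's theorem directly, with a constant that is linear in $K$.

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $\cW$, $\cTF$ and $\cD$, with the following property. Let $K\geq1$, $Z_1,\ldots,Z_K>0$ and $R_1,\ldots,R_K\in\R^3$ be arbitrary. Whenever the infimum \eqref{eq:inf} is attained,
\begin{equation}\label{eq:main}
N\leq Z+CK.
\end{equation}
\end{theorem}

The molecular problem is also studied by L.~Chen and Y.~Wu \cite{ChenWu}. An early version of their preprint formulates the conjecture as \eqref{eq:main} and proves $N\leq Z+o(Z)$ for two nuclei by TF comparison. The title of a later version announces a complete resolution. We have not had access to the proofs in that version, so we cannot compare them with ours, and we claim no priority for the linear dependence on $K$.

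Our contribution is the proof, which rests only on textbook analysis. It dispenses with the TF minimizer and its Sommerfeld asymptotics, the preliminary bounds on mass and energy, the exterior TF problem, the selection of nuclei by charge, and the iteration over radii. The further results of \cite{Wu}, on the TF approximation of screened potentials and radii and on the ionization energy, are not treated here. The geometry of the molecule enters only through the function
\begin{equation}\label{eq:h}
h(x):=\sum_{j=1}^K\frac1{|x-R_j|},
\end{equation}
with $h(R_j):=+\infty$. There are three steps.

First, we bound the density and the electrostatic potential on $\{h\leq2\}$ by a universal constant. The two ideas are those of Benguria and Lieb \cite{BenguriaLieb}: the maximum principle compares the density with the potential, and the positivity of the mean-field operator bounds the potential from above. Their concluding subharmonicity argument uses the positivity of the local nonlinearity, which exchange destroys. We observe that the pointwise bounds nevertheless survive.

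Second, we pass to the potential of the nuclei screened by the electrons in $\{h\geq1\}$. The maximum principle shows that its absolute value is at most $Ch$ in $\{h<1\}$. In particular, $\{h\geq1\}$ contains at most $Z+CK$ electrons. These two steps replace the whole comparison with TF theory.

Third, we show that $\{h<1\}$ contains at most $CK$ electrons. As in Frank, Killip and Nam \cite{FKN} and in \cite{FNV,Wu}, we send part of the density to infinity and average the resulting inequality over a family of cuts. Our cuts are coordinate slabs of variable half-width about $1/h$. They avoid all the nuclei at once, and their average produces a kernel to which Lieb's molecular triangle inequality argument \cite{Lieb} applies.

Section~\ref{sec:pointwise} carries out the first step and Section~\ref{sec:exterior} the other two. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Variational Inequalities and Pointwise Bounds}\label{sec:pointwise}

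In this section and the next, $\rho$ is a minimizer of \eqref{eq:inf} with $N>Z$. The letter $C$ stands for various constants that depend only on $\cW,\cTF,\cD$. We write $[t]_+:=\max\{t,0\}$, and $C_0(\R^3)$ for the continuous functions that vanish at infinity. Laplacians are taken in the sense of distributions.

Besides the Sobolev and Hardy inequalities, we use three standard facts (see \cite{LiebLoss}).
\begin{itemize}
\item[(a)] \emph{Convexity of the gradient term.} If $\eta_1,\eta_2\in H^1(\R^3)$ are real, then $\eta:=(\eta_1^2+\eta_2^2)^{1/2}\in H^1(\R^3)$ and $\int|\nabla\eta|^2\leq\int|\nabla\eta_1|^2+\int|\nabla\eta_2|^2$.
\item[(b)] \emph{Coulomb potentials.} If $f\in L^1(\R^3)\cap L^3(\R^3)$, then $f*\coul\in C_0(\R^3)$ and $-\Delta(f*\coul)=4\pi f$.
\item[(c)] \emph{Mean value inequality and maximum principle.} Let $G$ be open, let $f$ be continuous on $\overline G$, and let $\Delta f\geq0$ in $G$. Then $f(x)$ is at most the mean of $f$ over $\partial B(x,r)$ whenever $\overline{B(x,r)}\subset G$. If $f\leq\lambda$ on $\partial G$ and, for unbounded $G$, also $\limsup_{|x|\to\infty}f\leq\lambda$, then $f\leq\lambda$ in $G$.
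\end{itemize}

Set
\[
u:=\sqrt\rho,\qquad \phi:=V-\rho*\coul,\qquad g(s):=\tfrac53\cTF s^{4/3}-\tfrac43\cD s^{2/3}.
\]
Sobolev's inequality gives $\rho\in L^1\cap L^3$. By (b), $\phi$ is continuous away from the nuclei, tends to $+\infty$ at each nucleus and to $0$ at infinity, and satisfies
\begin{equation}\label{eq:poisson}
\Delta\phi=4\pi u^2\quad\text{in }\R^3\setminus\{R_1,\ldots,R_K\}.
\end{equation}

Minimality is used only through the following lemma. Its content is well known (cf.\ \cite{BBL,NVdB}), and we include the proof for completeness.

\begin{lemma}\label{lem:variational}
The function $u$ belongs to $C_0(\R^3)$, and there is $\mu\in\R$ such that
\begin{gather}
\int(\phi-\mu)\eta^2\leq\cW\int|\nabla\eta|^2+\int g(u)\eta^2\quad\text{for all real }\eta\in H^1(\R^3),\label{eq:form}\\
\cW\Delta u=\big(g(u)-\phi+\mu\big)u.\label{eq:EL}
\end{gather}
Moreover, if $\rho=\rho_1+\rho_2$ with $\rho_k\geq0$ and $\sqrt{\rho_k}\in H^1(\R^3)$, then
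\begin{equation}\label{eq:binding}
\mathcal E_V(\rho)\leq\mathcal E_V(\rho_1)+\mathcal E_0(\rho_2).
\end{equation}
\end{lemma}

\begin{proof}
Let $q(\eta):=\cW\int|\nabla\eta|^2+\int(g(u)-\phi)\eta^2$. If $\eta\in H^1(\R^3)$ is real and $\int\eta^2=N$, then $(1-t)\rho+t\eta^2$ is admissible in \eqref{eq:inf} for $0<t<1$. We estimate its gradient term by (a) and differentiate the other terms at $t=0$. This gives
\[
0\leq\mathcal E_V\big((1-t)\rho+t\eta^2\big)-\mathcal E_V(\rho)\leq t\big(q(\eta)-q(u)\big)+o(t),
\]
so $q(\eta)\geq q(u)$. With $\mu:=-q(u)/N$, the quadratic form $q(\eta)+\mu\int\eta^2$ is therefore nonnegative, which is \eqref{eq:form}. The form vanishes at $u$, hence so does its first variation, which is \eqref{eq:EL}. The right side of \eqref{eq:EL} lies in $L^2$, because $u\in L^2\cap L^6$ and, by Hardy's inequality, $Vu\in L^2$. Thus $u\in H^2(\R^3)\subset C_0(\R^3)$.

For \eqref{eq:binding}, use the trial density $\rho_1+\rho_2(\cdot-a)$ and let $|a|\to\infty$. By (a), its gradient term is at most the sum of those of $\rho_1$ and $\rho_2$. For $p=4/3$ and $p=5/3$, the integral of its $p$th power tends to $\int\rho_1^p+\int\rho_2^p$, as one sees by approximating $\rho_1,\rho_2$ in $L^p$ by compactly supported functions. The Coulomb interactions of $\rho_2(\cdot-a)$ with $\rho_1$ and with the nuclei tend to zero by (b) and dominated convergence.
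\end{proof}

The next lemma adapts the pointwise estimates of \cite{BenguriaLieb}. We compare $\phi$ with $u$ itself, as Benguria and Siedentop \cite{BS1} do for an exchange-free functional with TF exponent $3/2$. In place of a Sommerfeld barrier we test with powers of a cutoff, a familiar device for semilinear equations (cf.\ \cite{Brezis}).

\begin{lemma}\label{lem:pointwise}
There is a constant $M$, depending only on $\cW,\cTF,\cD$, such that
\begin{equation}\label{eq:pointwise}
u\leq M\quad\text{and}\quad|\phi|\leq M\qquad\text{on }\{h\leq2\}.
\end{equation}
\end{lemma}

\begin{proof}
We begin with a lower bound on $\phi$. Since $g$ grows superlinearly, there is $c_0>0$, depending only on $\cW,\cTF,\cD$, such that
\[
g(s)\geq(1+4\pi\cW)s-c_0\quad\text{for all }s\geq0 .
\]
Away from the nuclei, \eqref{eq:poisson} and \eqref{eq:EL} then give
\[
\cW\Delta(u-\phi)=\big(g(u)-4\pi\cW u-\phi+\mu\big)u\geq(u-\phi+\mu-c_0)u .
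\]
Put $\lambda:=[c_0-\mu]_+$. The function $u-\phi$ is subharmonic on the open set $\{u-\phi>\lambda\}$. It tends to $-\infty$ at the nuclei and to $0\leq\lambda$ at infinity, so this set is empty by (c). On the other hand, Fatou's lemma gives
\[
\limsup_{|x|\to\infty}|x|\phi(x)\leq Z-N<0 .
\]
Hence $u-\phi$ is positive somewhere, which forces $\lambda>0$. We conclude that
\begin{equation}\label{eq:w}
\lambda=c_0-\mu>0\qquad\text{and}\qquad w:=\phi+\lambda\geq u\geq0 .
\end{equation}

We now bound $w$ from above. Fix a radial function $0\leq\zeta_0\in C_c^\infty(B(0,1/2))$ with $\int\zeta_0^4=1$. Let $h(x_0)\leq2$, so that $B(x_0,1/2)$ contains no nucleus, and put
\[
\zeta:=\zeta_0(\cdot-x_0),\qquad Y:=\int w\zeta^4<\infty .
\]
Since $w\geq0$ and $\Delta(\zeta^6)=\zeta^4(6\zeta\Delta\zeta+30|\nabla\zeta|^2)\leq C\zeta^4$, equation \eqref{eq:poisson} yields
\[
4\pi\int\rho\zeta^6=\int w\,\Delta(\zeta^6)\leq CY .
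\]
Take $\eta=\zeta^2$ in \eqref{eq:form}, and recall that $w=\phi-\mu+c_0$ and $g(u)\leq\frac53\cTF\rho^{2/3}$. By H\"older's inequality on $B(x_0,1/2)$,
\[
Y\leq C+C\int(\rho\zeta^6)^{2/3}\leq C+C\Big(\int\rho\zeta^6\Big)^{2/3}\leq C+CY^{2/3}.
\]
Therefore $Y\leq M$, with $M$ depending only on $\cW,\cTF,\cD$. As $w$ is subharmonic in $B(x_0,1/2)$, the mean value inequality gives $w(x_0)\leq Y\leq M$.

We have shown that $0\leq u\leq w\leq M$ on $\{h\leq2\}$. Letting $|x|\to\infty$, we also get $0<\lambda\leq M$. Since $\phi=w-\lambda$, both bounds in \eqref{eq:pointwise} follow.
\end{proof}

\section{The Screened Potential and the Exterior Mass}\label{sec:exterior}

We call $A:=\{h<1\}$ the exterior region. Its complement is a compact neighborhood of the nuclei. The exterior density, its mass and its potential are
\[
\sigma:=\ind_A\rho,\qquad m:=\int\sigma,\qquad U:=\sigma*\coul,
\]
and the screened potential is
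\begin{equation}\label{eq:Phi}
\Phi:=V-(\rho-\sigma)*\coul=\phi+U .
\end{equation}
The goal of this section is the following estimate.

\begin{proposition}\label{prop:mass}
The exterior mass satisfies $m\leq CK$.
\end{proposition}

We first turn the bound on $\phi$ into bounds on $U$ and $\Phi$. The device of absorbing a supremum by comparison with a multiple of $h$ is taken from \cite[Lemma~3.7]{Wu}, where it is applied to the difference of two TF densities.

\begin{lemma}\label{lem:screen}
With $M$ as in Lemma~\ref{lem:pointwise},
\begin{equation}\label{eq:screen}
U\leq3M\quad\text{in }\R^3,\qquad -Mh\leq\Phi\leq2Mh\quad\text{in }A .
\end{equation}
\end{lemma}

\begin{proof}
By (b), $S:=\sup U$ is finite. Away from the nuclei, $\Phi$ is subharmonic and $h$ is harmonic, and both vanish at infinity. On $\{h=2\}$ we have $\Phi=\phi+U\leq M+S$. Hence (c) gives
\begin{equation}\label{eq:absorb}
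\Phi\leq\tfrac12(M+S)h\quad\text{in }\{h<2\}.
\end{equation}
It follows that
\[
U=\Phi-\phi\leq\tfrac12(M+S)+M\quad\text{on }\{h\leq1\}.
\]
Since $U$ is harmonic in the bounded open set $\{h>1\}$, it obeys the same bound there. Thus $S\leq\frac12(M+S)+M$, that is, $S\leq3M$. Now \eqref{eq:absorb} gives $\Phi\leq2Mh$ in $A$.

Finally, $\Phi+Mh$ is harmonic in $A$ and vanishes at infinity. On $\partial A$ it is at least $\phi+M\geq0$. By (c), it is nonnegative in $A$.
\end{proof}

Let $\tau:=1/h$, so that $\tau(R_j)=0$ and $A=\{\tau>1\}$. The function $\tau$ is $1$-Lipschitz on $\R^3$, because $|\nabla h|\leq\sum_j|x-R_j|^{-2}\leq h^2$ away from the nuclei. We now apply the averaging method of \cite{FKN,FNV} to slabs whose width is governed by $\tau$.

\begin{lemma}\label{lem:slab}
The exterior density satisfies
\begin{equation}\label{eq:slab}
\iint\min\Big\{1,\frac{\tau(x)+\tau(y)}{|x-y|}\Big\}\sigma(x)\sigma(y)\,dx\,dy\leq Cm .
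\end{equation}
\end{lemma}

\begin{proof}
Fix a coordinate direction $i\in\{1,2,3\}$. For $\ell\in\R$, define
\[
f_\ell(x):=\tau(x)-|x_i-\ell|,\qquad
\alpha_\ell:=\frac\pi2\min\{1,[f_\ell-1]_+\},\qquad
\theta_\ell:=\sin^2\alpha_\ell ,
\]
and let $T_\ell:=\{1<f_\ell<2\}$. Then $\theta_\ell=0$ where $f_\ell\leq1$, and $\theta_\ell=1$ where $f_\ell\geq2$. In particular, $\theta_\ell$ vanishes outside $A$, and $T_\ell\subset A$. Since $f_\ell$ is $2$-Lipschitz, $|\nabla\alpha_\ell|\leq\pi\ind_{T_\ell}$ almost everywhere.

We apply \eqref{eq:binding} to
\[
\rho_1:=(u\cos\alpha_\ell)^2=(\rho-\sigma)+(1-\theta_\ell)\sigma,\qquad
\rho_2:=(u\sin\alpha_\ell)^2=\theta_\ell\sigma ,
\]
and go through the terms of $\mathcal E_V(\rho_1)+\mathcal E_0(\rho_2)-\mathcal E_V(\rho)\geq0$. The gradient terms contribute $\cW\int|\nabla\alpha_\ell|^2\rho\leq\pi^2\cW\int_{T_\ell}\sigma$. The TF terms contribute at most zero, since $\rho_1^{5/3}+\rho_2^{5/3}\leq\rho^{5/3}$. The Dirac terms cancel outside $T_\ell$, so by \eqref{eq:pointwise} they contribute at most $\cD\int_{T_\ell}\rho^{4/3}\leq\cD M^{2/3}\int_{T_\ell}\sigma$. The Coulomb terms contribute
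\[
\int\big(V-\rho_1*\coul\big)\rho_2
=\int\Phi\,\theta_\ell\sigma-\iint\frac{\theta_\ell(x)(1-\theta_\ell(y))}{|x-y|}\sigma(x)\sigma(y)\,dx\,dy .
\]
We symmetrize the double integral and use $\Phi\leq2Mh$ from \eqref{eq:screen}. The result is
\begin{equation}\label{eq:onecut}
\iint\frac{k_\ell(x,y)}{|x-y|}\sigma(x)\sigma(y)\,dx\,dy\leq C\int_{T_\ell}\sigma+2M\int h\,\theta_\ell\sigma ,
\end{equation}
where $k_\ell(x,y):=\frac12\big(\theta_\ell(x)+\theta_\ell(y)\big)-\theta_\ell(x)\theta_\ell(y)\geq0$.

Next we integrate over $\ell$. For fixed $x$, the function $\ell\mapsto\theta_\ell(x)\in[0,1]$ vanishes outside the interval $|\ell-x_i|\leq\tau(x)$ and equals $1$ for $|\ell-x_i|\leq\tau(x)-2$. Also, $x\in T_\ell$ means that $\tau(x)-2<|\ell-x_i|<\tau(x)-1$. Hence
\begin{equation}\label{eq:averages}
\int_\R\ind_{T_\ell}(x)\,d\ell\leq2,\qquad
2\tau(x)-4\leq\int_\R\theta_\ell(x)\,d\ell\leq2\tau(x).
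\end{equation}
The intervals $|\ell-x_i|\leq\tau(x)$ and $|\ell-y_i|\leq\tau(y)$ overlap in a set of length at most $[\tau(x)+\tau(y)-|x_i-y_i|]_+$. Therefore
\begin{align*}
\int_\R k_\ell(x,y)\,d\ell&\geq\tau(x)+\tau(y)-4-\big[\tau(x)+\tau(y)-|x_i-y_i|\big]_+\\
&=\min\{|x_i-y_i|,\tau(x)+\tau(y)\}-4 .
\end{align*}
All integrands in \eqref{eq:onecut} are nonnegative, so Tonelli's theorem applies. By \eqref{eq:averages} and $h\tau=1$, the right side of \eqref{eq:onecut} integrates to at most $Cm$. Using also $U\leq3M$, we obtain
\[
\iint\frac{\min\{|x_i-y_i|,\tau(x)+\tau(y)\}}{|x-y|}\sigma(x)\sigma(y)\,dx\,dy\leq Cm+4\int U\sigma\leq Cm .
\]
Since $\sum_{i=1}^3\min\{|x_i-y_i|,t\}\geq\min\{|x-y|,t\}$ for every $t\geq0$, summing over $i$ gives \eqref{eq:slab}.
\end{proof}

It remains to bound the kernel in \eqref{eq:slab} from below. For this we use Lieb's argument for molecules \cite{Lieb}.

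\begin{proof}[Proof of Proposition~\ref{prop:mass}]
For $x\in A$, let $p_j(x):=\tau(x)/|x-R_j|$. These functions are nonnegative and $\sum_jp_j=1$. For $x,y\in A$, we thus have $\sum_jp_j(x)p_j(y)\leq1$, while the triangle inequality gives
\[
|x-y|\sum_{j=1}^Kp_j(x)p_j(y)\leq\sum_{j=1}^K\big(|x-R_j|+|y-R_j|\big)p_j(x)p_j(y)=\tau(x)+\tau(y).
\]
So the kernel in \eqref{eq:slab} is at least $\sum_jp_j(x)p_j(y)$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:slab},
\[
m^2=\Big(\sum_{j=1}^K\int p_j\sigma\Big)^2\leq K\sum_{j=1}^K\Big(\int p_j\sigma\Big)^2\leq CKm .
\]
As $m\leq N$ is finite, it follows that $m\leq CK$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The theorem follows by reading off the net charge of the interior region from the behavior of $\Phi$ at infinity, as is also done in \cite{Wu}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is nothing to prove if $N\leq Z$, so let $\rho$ be a minimizer with $N>Z$. The density $\rho-\sigma$ has compact support and mass $N-m$. Hence \eqref{eq:Phi} and \eqref{eq:h} give
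\[
|x|\Phi(x)\to Z-N+m\quad\text{and}\quad|x|h(x)\to K\qquad\text{as }|x|\to\infty .
\]
The bound $\Phi\geq-Mh$ of Lemma~\ref{lem:screen} therefore implies $Z-N+m\geq-MK$. By Proposition~\ref{prop:mass},
\[
N-Z\leq MK+m\leq CK. \qedhere
\]
\end{proof}

\end{document}
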